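\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}

\title{Linear forms and the complexity function\\ of an ergodic map of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bertazzon's lower bound $2n+1$ for the complexity function of a
translation of the plane that is ergodic on $\R^2/\Z^2$. The proof compares the dimensions of
two spaces of functions, and uses no frequencies, graphs or rational independence. We also
show by a direct construction that $(x,y)\mapsto(x+\alpha,y+x+\beta)$ has complexity $n+1$
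for every irrational $\alpha$, which extends his golden mean example.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Une comparaison de dimensions suffit \`a retrouver la borne $2n+1$ de Bertazzon pour les
translations ergodiques du tore $\R^2/\Z^2$. Une construction directe montre ensuite que
$(x,y)\mapsto(x+\alpha,y+x+\beta)$ est de complexit\'e $n+1$ d\`es que $\alpha$ est
irrationnel.
\end{abstract}

\section{Introduction}

How many words are needed to describe the orbits of a map of the torus? We consider this
question for the \emph{rotations} $(x,y)\mapsto(x+\alpha,y+\beta)$ and the \emph{affine
nilsystems} $(x,y)\mapsto(x+\alpha,y+x+\beta)$ of $\R^2/\Z^2$. Once a fundamental domain is
chosen, such a map becomes an exchange of pieces of the plane. The \emph{complexity} of the
exchange counts the itineraries of length $n$ through the pieces.

This count depends heavily on the domain. For the exchanges of three parallelograms studied by
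P.~Arnoux, C.~Mauduit, I.~Shiokawa and J.~Tamura \cite{AMST}, it is typically $n^2+n+1$. For
the fractal domain of G.~Rauzy \cite{Ra}, it is only $2n+1$. J.-F.~Bertazzon \cite{Be} proved
that no ergodic rotation can do better than $2n+1$, by a case analysis of the way the pieces
refine. He also found, by iterating the Fibonacci substitution, an affine nilsystem whose
complexity function is $n+1$.

The work closest to ours is that of N.~B\'edaride and J.-F.~Bertazzon \cite{BB}, who replaced
the case analysis by linear algebra and obtained $dn+1$ in dimension $d$. They express the
rotation vector through the measures of the pieces, using the theorems of Birkhoff and
Poincar\'e. They then decompose the measure along a basis of cycles of the Rauzy graph, and
conclude from the rational independence of $1$ and the coordinates of the vector. The
combinatorial counterpart is a theorem of R.~Tijdeman \cite{Ti}, which bounds the complexity of
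a word from below in terms of the rational dimension of its letter frequencies. It has an
algebraic proof by M.~Andrieu and J.~Cassaigne \cite{An}, and a proof through extension graphs
by V.~Berth\'e, P.~Cecchi-Bernales and B.~Espinoza \cite{BCE}.

We use the operator $g\mapsto g\circ R-g$, where $R$ is the exchange. On functions of the
first $n$ letters this is the familiar coboundary operator of the Rauzy graph, so our count is
dual to the count of cycles in \cite{BB}. The new step is to apply it to the coordinates $x$
and $y$ as well. They supply the two extra dimensions directly, and neither frequencies nor
arithmetic are needed. In a second part, we replace the iteration used in \cite{Be} for the
nilsystem by one explicit domain, which works for all irrational $\alpha$.

\section{Main results and notation}

Throughout, $\mu$ is Lebesgue measure and
\[
T(x,y)=(x+\alpha,\ y+\kappa x+\beta),\qquad \kappa\in\{0,1\}.
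\]
We write $\overline T$ for the induced map of $\R^2/\Z^2$, equipped with Haar measure. As in
\cite{Be}, an exchange of pieces $\cR=(R,D,\mu)$, with $D\subset\R^2$ and $R:D\to D$, is
\emph{adapted} to $T$ if the following conditions hold up to null sets.
\begin{enumerate}[1)]
\item $(R,D,\mu)$ is a measure-preserving system isomorphic to $\overline T$.
\item $D$ is partitioned into measurable pieces $D_1,\dots,D_m$.
\item No two points of $D$ differ by a nonzero integer vector.
\item On each $D_i$ we have $R=T-\boldsymbol n_i$ for some $\boldsymbol n_i\in\Z^2$.
\end{enumerate}
The domain may be unbounded. The exchange is \emph{conjugate} to $T$ if, in addition, the
symbolic system given by its itineraries is isomorphic in measure to $\overline T$. Let
$p_\cR(n)$ be the number of itineraries of length $n$ (see Section~\ref{se:symb}). If a
conjugate exchange exists, the \emph{complexity function} of $T$ is
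\[
p^T(n)=\inf\{p_\cR(n):\ \cR\text{ is conjugate to }T\}.
\]

Section~\ref{se:p1} proves the main theorem of \cite{Be}.

\begin{theorem}\label{th:1}
Let $T$ be a translation of the plane with $\overline T$ ergodic. Then $p^T$ is well defined,
and $p^T(n)\ge 2n+1$ for every $n$.
\end{theorem}

Rauzy's example shows that the bound is sharp. Section~\ref{se:p2} treats the nilsystems. The
second theorem of \cite{Be} is the case $\alpha=1/\phi^2$, $\beta=-1/(2\phi^3)$ of the
following statement, where $\phi$ is the golden mean.

\begin{theorem}\label{th:2}
Let $T(x,y)=(x+\alpha,y+x+\beta)$ with $\alpha$ irrational. For every $M\ge1$ there is an
exchange $\cR_M$ of two bounded pieces, conjugate to $T$, with $p_{\cR_M}(n)=n+1$ for
$1\le n\le M$. Moreover, $p^T(n)=n+1$ for every $n$.
\end{theorem}

\section{Symbolic objects}\label{se:symb}

The \emph{coding} $C(z)$ of a point $z\in D$ is the sequence $(u_k)_{k\ge0}$ defined by
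$R^kz\in D_{u_k}$. The symbolic system of $\cR$ is the shift, with the measure $C_*\mu$. The
\emph{cells of order $n$} are those sets
\[
[u_0\cdots u_{n-1}]=D_{u_0}\cap R^{-1}D_{u_1}\cap\dots\cap R^{-(n-1)}D_{u_{n-1}}
\]
that have positive measure, and $p_\cR(n)$ is their number. The only cell of order $0$ is $D$.

One could also count the words that occur only on a null set. This changes neither theorem:
our lower bounds count only cells of positive measure, and our upper bound counts the words of
all points.

The next proposition is used only to check that the exchanges we construct are conjugate to
$T$.

\begin{proposition}\label{pr:conj}
Suppose that $\overline T$ is ergodic. Let $D$ be a bounded Borel set containing exactly one
point of each class modulo $\Z^2$, and let $Rz$ be the point of $D$ congruent to $Tz$. Take as
pieces the level sets of $T-R$. Then $(R,D,\mu)$ is an exchange conjugate to $T$.
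\end{proposition}

\begin{proof}
The function $T-R$ is Borel, bounded and $\Z^2$-valued, so there are finitely many pieces. The
projection $D\to\R^2/\Z^2$ is an isomorphism between $R$ and $\overline T$. Hence the exchange
is adapted.

Write $R^nz=(x_n,y_n)$. The function $z\mapsto(\limsup x_n,\limsup y_n)$ is finite and
invariant, so it is constant on a Borel set $G$ of full measure. If $z,z'\in G$ have the same
coding, then
\[
x_n'=x_n+(x_0'-x_0),\qquad y_n'=y_n+(y_0'-y_0)+\kappa n(x_0'-x_0).
\]
Taking upper limits gives first $x_0'=x_0$ and then $y_0'=y_0$. So $C$ is injective on $G$. An
injective Borel map between standard Borel spaces has a Borel image and a Borel inverse
\cite[Corollary 15.2]{Ke}. Thus $C$ is an isomorphism onto the symbolic system.
\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{se:p1}

In the lemma and the proposition below, $D\subset\R^d$ is any set of finite positive measure,
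partitioned into finitely many measurable pieces, and $R:D\to D$ is measure-preserving and
ergodic. Cells are defined as above, and $p(n)$ is the number of cells of order $n$. Functions
that agree almost everywhere are identified. We put $\Delta g=g\circ R-g$.

\begin{lemma}\label{le:const}
If $g:D\to\R$ is measurable and $\Delta g$ is constant, then $g$ is constant.
\end{lemma}

\begin{proof}
If $\Delta g=c$, then
\[
\int_D\arctan(g+c)\,d\mu=\int_D\arctan(g\circ R)\,d\mu=\int_D\arctan g\,d\mu .
\]
Since $\arctan$ is strictly increasing, $c=0$. So $g$ is invariant, and hence constant.
\end{proof}

\begin{proposition}\label{pr:dim}
Let $L$ be a vector space of linear forms on $\R^d$ such that, for every $\ell\in L$, the
function $\Delta\ell$ is constant on each piece. Then $p(n+1)\ge p(n)+\dim L$ for every
$n\ge0$.
\end{proposition}

\begin{proof}
Let $V_n$ be the space of real functions on $D$ that are constant on each cell of order $n$.
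It has dimension $p(n)$. A nonzero linear form is not constant on any set of positive measure,
so $V_n+L$ has dimension $p(n)+\dim L$.

If $g\in V_n$, then $g$ and $g\circ R$ both lie in $V_{n+1}$. If $\ell\in L$, then
$\Delta\ell\in V_1\subset V_{n+1}$. Therefore $\Delta$ induces a linear map
\[
(V_n+L)/\{\text{constants}\}\longrightarrow V_{n+1}/\{\text{constants}\}.
\]
By Lemma~\ref{le:const} this map is injective. Hence $p(n)+\dim L-1\le p(n+1)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Proposition~\ref{pr:conj} with $D=[0,1)^2$ gives an exchange conjugate to $T$, so $p^T$ is
well defined. Now let $\cR$ be any exchange adapted to $T$. It is ergodic, and $Rz-z$ is
constant on each piece. So Proposition~\ref{pr:dim} applies to the space of all linear forms
on $\R^2$, and gives $p_\cR(n+1)\ge p_\cR(n)+2$. Since $p_\cR(0)=1$, we get
$p_\cR(n)\ge2n+1$.
\end{proof}

\begin{remark}
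The lattice plays no part in the lower bound. By Proposition~\ref{pr:dim}, every ergodic
measure-preserving piecewise translation of a subset of $\R^d$ of finite positive measure has
complexity at least $dn+1$, whether or not it comes from a rotation of a torus.
\end{remark}

\section{Proof of Theorem \ref{th:2}}\label{se:p2}

Now $T(x,y)=(x+\alpha,y+x+\beta)$ with $\alpha$ irrational. It is classical that $\overline T$
is then ergodic \cite{Anz}. We write $\lfloor t\rfloor$ and $\{t\}$ for the integer and
fractional parts of $t$, and $\|t\|$ for its distance to $\Z$.

We look for a domain whose width is barely more than $1$. Like the initial domain of
\cite{Be}, it will be bounded by arcs of parabolas. Invariant tiles for maps of this type also
occur in sigma-delta quantization \cite{GT}.

\begin{proposition}\label{pr:dom}
For every $\eta>0$ there is a bounded Borel set $D$, containing exactly one point of each
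class modulo $\Z^2$, with the following properties.
\begin{enumerate}[1)]
\item The first coordinates of any two points of $D$ differ by less than $1+\eta$.
\item For $z\in D$, the point of $D$ congruent to $Tz$ has the form $Tz-(\varepsilon(z),0)$
with $\varepsilon(z)\in\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $q\ge1$ such that $\delta=\{q\alpha\}$ lies in $(0,\eta)$, and put
$c=(\delta-1)/2-\beta$. Define two continuous $1$-periodic functions by
\[
b(t)=\int_0^t\Bigl(\{s\}-\frac12\Bigr)ds,\qquad
f(x)=\frac1\delta\sum_{j=0}^{q-1}b(x-c+j\alpha).
\]
By telescoping and periodicity,
\begin{equation}\label{eq:f}
f(x+\alpha)-f(x)=\frac1\delta\int_{x-c}^{x-c+\delta}\Bigl(\{s\}-\frac12\Bigr)ds
=x+\beta-h(x),\qquad\text{where }
h(x)=\frac1\delta\int_{x-c}^{x-c+\delta}\lfloor s\rfloor\,ds .
\end{equation}
Let $w(x,y)=y-f(x)$ and
\[
D=\{z\in\R^2:\ 0\le w(z)<1\ \text{ and }\ 0\le w(Tz)<1\}.
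\]

Adding $(j,k)\in\Z^2$ to $z$ adds $k$ to $w(z)$ and $j+k$ to $w(Tz)$. So exactly one pair
$(j,k)$ brings $z$ into $D$. If $z\in D$, then $w(Tz)$ already lies in $[0,1)$, so the pair
that brings $Tz$ into $D$ has $k=0$. This proves 2).

By \eqref{eq:f}, $w(Tz)-w(z)=h(x)$ for $z=(x,y)$. Hence $|h(x)|<1$ on $D$. But $h(x)\ge1$ for
$x\ge c+1$, and $h(x)\le-1$ for $x\le c-\delta$. So $c-\delta<x<c+1$ on $D$, which proves 1).
Since $f$ is bounded, $D$ is bounded too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
For any exchange $\cR$ adapted to $T$, the linear form $\ell(x,y)=x$ has $\Delta\ell$ constant
on each piece. Proposition~\ref{pr:dim} gives $p_\cR(n)\ge n+1$ for all $n$.

Fix $M$ and take $D$ from Proposition~\ref{pr:dom}, with
$\eta=\min_{1\le k\le M}\|k\alpha\|$. By Proposition~\ref{pr:conj} it defines an exchange
$\cR_M$ conjugate to $T$, whose pieces are the level sets of $\varepsilon$. We label each
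piece by the value of $\varepsilon$ on it. For $z\in D$ and $1\le k\le M$, writing $x_i$ for
the first coordinate of $R^iz$, we have
\[
\Bigl|\sum_{i=0}^{k-1}\varepsilon(R^iz)-k\alpha\Bigr|=|x_0-x_k|<1+\|k\alpha\| .
\]
The sum is an integer, so it equals $\lfloor k\alpha\rfloor$ or $\lfloor k\alpha\rfloor+1$.
The case $k=1$ shows that there are at most two pieces, and Lemma~\ref{le:bal} below gives
$p_{\cR_M}(n)\le n+1$ for $n\le M$. Together with the lower bound, this proves the theorem.
\end{proof}

The lemma is the classical bound for balanced words (see \cite{MH} and
\cite[Chapter 2]{Lo}). We include a proof for completeness.

\begin{lemma}\label{le:bal}
Let $W\subset\Z^n$ and $a_1,\dots,a_n\in\Z$. Suppose that, for $1\le k\le n$, every sum of $k$
consecutive letters of a word of $W$ equals $a_k$ or $a_k+1$. Then $W$ has at most $n+1$
elements.
\end{lemma}

\begin{proof}
A word $u\in W$ is determined by the set $E(u)=\{k:\ u_1+\dots+u_k=a_k+1\}$. Suppose that
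$i\in E(u)\setminus E(v)$ and $j\in E(v)\setminus E(u)$, say with $i<j$. Then
$v_{i+1}+\dots+v_j$ exceeds $u_{i+1}+\dots+u_j$ by $2$, contrary to the hypothesis. So the
sets $E(u)$ form a chain of subsets of $\{1,\dots,n\}$, and such a chain has at most $n+1$
members.
\end{proof}

\begin{remark}
The exchange in Theorem~\ref{th:2} must depend on $M$. If one conjugate exchange had
complexity $n+1$ for all $n$, almost every coding would be Sturmian. Then $\overline T$ would
be isomorphic to a rotation of the circle \cite{MH}. This is impossible, because $\overline T$
does not have discrete spectrum \cite{Anz}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} M.~Andrieu, \emph{Infinite words with very low factor complexity: an introduction
to combinatorics on words}, arXiv:2603.07816, Chapter 3.

\bibitem{Anz} H.~Anzai, Ergodic skew product transformations on the torus, \emph{Osaka Math.
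J.} 3 (1951), 83--99.

\bibitem{AMST} P.~Arnoux, C.~Mauduit, I.~Shiokawa and J.~Tamura, Complexity of sequences
defined by billiard in the cube, \emph{Bull. Soc. Math. France} 122 (1994), 1--12.

\bibitem{BB} N.~B\'edaride and J.-F.~Bertazzon, \emph{Minoration of the complexity function
associated to a translation on the torus}, arXiv:1207.2984.

\bibitem{Be} J.-F.~Bertazzon, \emph{Fonction complexit\'e associ\'ee \`a une application
ergodique du tore}, arXiv:1202.4560.

\bibitem{BCE} V.~Berth\'e, P.~Cecchi-Bernales and B.~Espinoza, \emph{Continuous eigenvalues of
minimal subshifts via $S$-adic representations and coboundaries}, arXiv:2602.04833,
Theorem 6.7.

\bibitem{GT} C.~S.~G\"unt\"urk and N.~T.~Thao, \emph{Ergodic dynamics in sigma-delta
quantization: tiling invariant sets and spectral analysis of error}, arXiv:math/0308223.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

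\bibitem{Lo} M.~Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press,
2002.

\bibitem{MH} M.~Morse and G.~A.~Hedlund, Symbolic dynamics II. Sturmian trajectories,
\emph{Amer. J. Math.} 62 (1940), 1--42.

\bibitem{Ra} G.~Rauzy, Nombres alg\'ebriques et substitutions, \emph{Bull. Soc. Math. France}
110 (1982), 147--178.

\bibitem{Ti} R.~Tijdeman, On the minimal complexity of infinite words, \emph{Indag. Math.
(N.S.)} 10 (1999), 123--129.

\end{thebibliography}

\end{document}
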